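# Bound-state corrections to the semileptonic decays of the $B$ meson: a positive light-front formula that matches the heavy quark expansion to any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light-front (LF) parton model and the ACM model give positive spectra for $B\to X_ce\nu$, but they reproduce the heavy quark expansion (HQE) only through order $1/m_b$. The HQE is known through $1/m_b^5$, but its differential rate is a singular distribution of indefinite sign. We derive an LF formula in which the components of the $b$-quark momentum are non-commuting Hermitian matrices. It gives a positive hadronic tensor and a bounded, non-negative electron spectrum, endpoint included. For any $d$, and any HQE parameters that satisfy an explicit positivity condition, matrices of size $2\cdot4^d$ reproduce the tree-level HQE through order $1/m_b^{2d+1}$. The expansion of the width and of the moments converges to the exact LF result whenever a norm of these matrices is less than $m_c$. The $8\times8$ solution, which matches through $1/m_b^3$, is given in closed form and meets this criterion for realistic parameters.

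## 1. Introduction

The inclusive determination of $|V_{cb}|$ depends on controlling the bound-state corrections to $B\to X_c\ell\nu$. In QCD they are organized by the HQE. At tree level they have been computed at orders $1/m_b^2$ [1], $1/m_b^3$ [2], and through $1/m_b^5$ [3–5]. The resulting differential rate is a sum of derivatives of $\delta$ functions, so it is not a probability distribution. Even integrated quantities can violate positivity: in Ref. [6] the calculated variance of $q^2$ becomes negative for cuts slightly above $8\ {\rm GeV}^2$.

Positive spectra are provided by the ACM model [7] and by the LF parton formula of Ref. [8]. Grach, Kulikov and Narodetskii [9] compared the two numerically for a Gaussian wave function. With the LF quark mass set to the average ACM mass, they found similar electron spectra, and widths that agree to about one per cent. Such a choice of mass removes the $1/m_b$ corrections [8,10,11], but the $1/m_b^2$ terms of the ACM model are incompatible with the HQE [10].

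Shape functions go further. The leading-twist treatment of $b\to c$ [12] was extended in Ref. [13] to a smooth spectrum correct through $1/m_b^2$, using subleading shape functions, which have no definite sign. For $b\to u$, Ref. [14] matches through $1/m_b^3$ with a separate distribution for each structure function and each $q^2$. Some of these distributions acquire negative variance at large $q^2$, and that region is modelled separately. We know of no construction that is positive everywhere and matches the HQE to an arbitrary prescribed order.

In this paper we give one. As in Refs. [8,9], the $b$ quark has a fixed mass and its transverse motion is retained. Its momentum, however, is a matrix acting on the light degrees of freedom, and the same matrix enters the charm propagator.

Several ingredients are known. Ref. [11] stressed that the components of the heavy quark momentum do not commute. Replacing covariant derivatives by constant matrices is the idea of reduced models [15]. We use the standard LF reduction of the Dirac equation [16] and the truncated Gelfand–Naimark–Segal construction [17]. Our smallest solution contains the states of the lowest-lying state saturation ansatz [3,18], where they serve to estimate higher HQE parameters. Duality in a nonrelativistic Hamiltonian model was studied in Ref. [19]. The new results are the spectrum (13), the realization of prescribed HQE parameters by an exact solution of the Dirac equation, and the convergence and matching statements (22) and (25).

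We work in the $B$ rest frame, neglect lepton masses and radiative corrections, and write $m=m_b$. Orders in $1/m$ are counted at fixed $m_c/m$.

## 2. Parton formulae versus the HQE

Let $b_v=e^{imv\cdot x}b$ with $v=(1,\mathbf 0)$, and let $k^\mu=iD^\mu$. A *word* $w$ is an ordered product of components of $k$. Its length is $|w|$, and $\bar w$ is the reversed word. For a Dirac matrix $G$ put $\langle Gw\rangle=\langle B|b_v^\dagger Gw\,b_v|B\rangle/2m_B$. With the usual matrices $\boldsymbol\alpha,\beta$, define

$$
V=k^0-\boldsymbol\alpha\cdot\mathbf k,\qquad A_0(q)=m-q^0+\boldsymbol\alpha\cdot\mathbf q-\beta m_c,\qquad J^\mu=\gamma^0\gamma^\mu\frac{1-\gamma_5}{2},
\tag{1}
$$

where $q$ is the momentum of the lepton pair. The tree-level HQE is the series

$$
\sum_{j\ge0}\big\langle J^\mu(-A_0^{-1}V)^jA_0^{-1}J^\nu\big\rangle ;
\tag{2}
$$

see Eq. (2.27) of Ref. [5]. Its denominators are powers of $p_c^2-m_c^2$, with $p_c=mv-q$. The hadronic tensor $W^{\mu\nu}$ is obtained by replacing $(p_c^2-m_c^2)^{-i-1}$ with $\theta(p_c^0)(-1)^i\delta^{(i)}(p_c^2-m_c^2)/i!$.

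The matrix elements obey $\langle1\rangle=1$ and $\langle Gw\rangle^*=\langle G^\dagger\bar w\rangle$, and are invariant under rotations and parity. They also obey the equations of motion. For the upper and lower components $\varphi,\chi$ of $b_v$ these read

$$
2m\chi=\boldsymbol\sigma\cdot\mathbf k\,\varphi-k^0\chi,\qquad k^0\varphi=\boldsymbol\sigma\cdot\mathbf k\,\chi .
\tag{3}
$$

The *HQE parameters through order $N$* are

$$
\eta_S(w)=\langle\beta Sw\rangle=\varphi^\dagger Sw\varphi-\chi^\dagger Sw\chi,\qquad S\in\{1,\sigma^i\},
\tag{4}
$$

where $|w|\le N$ and $w$ begins and ends with a spatial component. Expectation values are understood in all bilinears. Through third order there are four parameters:

$$
\begin{aligned}
\mu_\pi^2&=\langle\beta\,\mathbf k^2\rangle,&\mu_\pi^2-\mu_G^2&=\langle\beta(\boldsymbol\sigma\cdot\mathbf k)^2\rangle,\\
\rho_D^3&=-\langle\beta\,k^ik^0k^i\rangle,&\rho_D^3+\rho_{LS}^3&=-\langle\beta\,(\boldsymbol\sigma\cdot\mathbf k)k^0(\boldsymbol\sigma\cdot\mathbf k)\rangle .
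\end{aligned}
\tag{5}
$$

We recall why the parameters (4) suffice [3,5]. By the first equation in (3), a bilinear containing $\chi$ equals $1/2m$ times bilinears with one more derivative. By the second, a bilinear $\varphi^\dagger Sw\varphi$ with $k^0$ at either end equals one containing $\chi$. Any other $\varphi^\dagger Sw\varphi$ with $w$ nonempty equals $\eta_S(w)+\chi^\dagger Sw\chi$. Finally, $\varphi^\dagger\varphi=1-\chi^\dagger\chi$ and $\varphi^\dagger\boldsymbol\sigma\varphi=0$. Iteration expresses every $\langle Gw\rangle$ as a universal linear combination of $1$, the parameters through order $N$, and bilinears with more than $N$ derivatives.

Both models of Ref. [9] have the form

$$
W^{\mu\nu}(q)=\int d\nu_q(p)\;t^{\mu\nu}(p,p-q)\,\delta\big((p-q)^2-m_c^2\big),
\tag{6}
$$

where $t^{\mu\nu}$ is the spin-averaged free quark tensor and $d\nu_q$ is a positive weight of width $O(\Lambda_{\rm QCD})$. No choice of weight or masses makes (6) correct at second order.

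To see this, take $\mathbf q=0$. Then

$$
t^{00}:\tfrac13t^{ii}=\big[p^0(p^0-q^0)+\mathbf p^2\big]:\big[p^0(p^0-q^0)-\tfrac13\mathbf p^2\big].
$$

This ratio is $1+O(\Lambda_{\rm QCD}^2/m^2)$, and $q^0$ has a spread $O(\Lambda_{\rm QCD})$. The mean values of $q^0$ in $W^{00}$ and $W^{ii}$ therefore differ by $O(\Lambda_{\rm QCD}^3/m^2)$.

In (2), on the other hand, eliminating the lower charm components gives $q^0=m-m_c+k^0-(\boldsymbol\sigma\cdot\mathbf k)^2/2m_c+\dots$. The currents $J^0$ and $J^i$ produce the states $\varphi$ and $\sigma^i\varphi$, up to $O(1/m)$ admixtures of opposite parity that do not affect the mean at this order. In these states $(\boldsymbol\sigma\cdot\mathbf k)^2$ averages to $\mu_\pi^2-\mu_G^2$ and $\mu_\pi^2+\mu_G^2/3$. The means of $q^0$ thus differ by $2\mu_G^2/3m_c$, the familiar $D^*$–$D$ splitting [20]. A scalar weight misses this term.

## 3. The light-front formula

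A *matrix wave function* consists of Hermitian matrices $k^\mu$ on a finite-dimensional Hilbert space $\mathcal H$, together with a unit vector $\Psi=(\varphi,\chi)\in\mathbb C^4\otimes\mathcal H$ such that

$$
[\,m(1-\beta)+V\,]\Psi=0 .
\tag{7}
$$

This is Eq. (3). Rotations and parity act on $\mathcal H$, with $k^0$ a scalar and $\mathbf k$ a vector, and $\Psi$ has spin zero and definite parity. The numbers $\langle Gw\rangle=\Psi^\dagger Gw\Psi$ then have every property used in Sec. 2.

Put $\Lambda=\|V\|$. For a unit vector $\mathbf n$, the matrices $k^0\mp\mathbf n\cdot\mathbf k$ are the diagonal blocks of $V$ in the eigenbasis of $\boldsymbol\alpha\cdot\mathbf n$. Their norms, and those of all $k^\mu$, are therefore at most $\Lambda$. We assume

$$
\Lambda<m_c\le\tfrac25\,m ,
\tag{8}
$$

and define

$$
W^{\mu\nu}(q)=\theta(m-q^0)\,\Psi^\dagger J^\mu\,\delta\big(A(q)\big)J^\nu\Psi,\qquad A=A_0+V .
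\tag{9}
$$

Since $A$ and $J^\mu$ are Hermitian, $W^{\mu\nu}$ is a positive matrix-valued measure. The eigenvalues of $A_0$ are $m-q^0\mp\sqrt{\mathbf q^2+m_c^2}$. By (8), $A$ is invertible on the plane $q^0=m$, which separates quark from antiquark states.

If the $k^\mu$ commute, (7) puts each momentum $mv+k$ present in $\Psi$ on the mass shell. Then (9) is an average of on-shell quark decays, as in the parton picture of Refs. [8,9].

Write the lepton momenta as $p_e=E(1,\mathbf e)$ and $p_\nu=\omega(1,\mathbf n)$. Let $\xi_{\mathbf n}$ be the unit left-handed Dirac spinor with spin $+\frac12$ along $\mathbf n$. On left-handed spinors $J^\mu=(1,-\boldsymbol\sigma)$. The identity

$$
\delta_{ab}\delta_{cd}-\boldsymbol\sigma_{ab}\cdot\boldsymbol\sigma_{cd}=2(\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{cb})
$$

shows that $J^\mu$ contracted with the left-handed lepton current is $4\sqrt{E\omega}\,\xi_{\mathbf e}\xi_{\mathbf n}^\dagger$, up to a phase. Multiplying by the factor $16\pi G_F^2|V_{cb}|^2\,d^3p_e\,d^3p_\nu/[(2\pi)^64E\omega]$, we obtain

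$$
\frac{d^2\Gamma}{dE\,d\omega}=16\,\mathcal N E^2\omega^2\,\theta(m-E-\omega)\,\overline{x^\dagger\delta(A)x},
\qquad x=\xi_{\mathbf e}\otimes(\xi_{\mathbf n}^\dagger\Psi).
\tag{10}
$$

Here $\mathcal N=G_F^2|V_{cb}|^2/\pi^3$, the long bar is the average over $\mathbf e$ and $\mathbf n$, and $|x|\le1$.

The integral over $\omega$ can be done exactly if the antineutrino direction is taken as the LF axis. Define

$$
P=mv-p_e+k,\quad P^\pm=P^0\mp\mathbf n\cdot\mathbf P,\quad
R=\boldsymbol\alpha_\perp\cdot\mathbf P_\perp+\beta m_c,\quad \Pi=\tfrac12(1-\boldsymbol\alpha\cdot\mathbf n).
$$

The Hermitian matrix $R$ exchanges the ranges of $\Pi$ and $1-\Pi$, and

$$
A=(P^--2\omega)\Pi+P^+(1-\Pi)-R .
$$

For fixed $E>0$ and $\mathbf n$, the matrix $P^+$ is invertible except at finitely many values of $\mathbf e\cdot\mathbf n$. On the range of $\Pi$ introduce

$$
\mathcal E=\frac12\Big(P^--R\frac1{P^+}R\Big),\qquad \zeta=\Pi x+R\frac1{P^+}(1-\Pi)x .
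\tag{11}
$$

Block inversion gives

$$
x^\dagger A^{-1}x=x^\dagger\frac{1-\Pi}{P^+}x+\frac12\,\zeta^\dagger\frac1{\mathcal E-\omega}\zeta .
\tag{12}
$$

The null vectors of $A$ are $h=h_0+(P^+)^{-1}Rh_0$ with $\mathcal Eh_0=\omega h_0$, and they satisfy $h^\dagger x=h_0^\dagger\zeta$. The corresponding eigenvalue of $A$ crosses zero with slope $-2|h_0|^2/|h|^2$ in $\omega$. Hence $x^\dagger\delta(A)x=\frac12\zeta^\dagger\delta(\mathcal E-\omega)\zeta$, and

$$
\boxed{\;\frac{d\Gamma}{dE}=\frac{8G_F^2|V_{cb}|^2}{\pi^3}\,E^2\;\overline{\zeta^\dagger F(\mathcal E)\,\zeta},\qquad F(\omega)=\omega^2\,\theta(\omega)\,\theta(m-E-\omega).\;}
\tag{13}
$$

This spectrum is non-negative. It is also bounded. Indeed, $h^\dagger\{\beta,A\}h=0$ gives, for $0\le q^0\le m$,

$$
m_c|h|^2=h^\dagger\beta(m-q^0+k^0)h\le2(m+\Lambda)|h_0||h|,
$$

because $\beta$ exchanges the two LF components. Each unit eigenvector of $\mathcal E$ that contributes to (13) therefore has $|h_0^\dagger\zeta|\le|h|\le2(m+\Lambda)/m_c$.

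As a check, set $k=0$ and $\vartheta=1-\mathbf e\cdot\mathbf n$. Then

$$
\mathcal E=\omega_0=\frac{m^2-2mE-m_c^2}{2(m-E\vartheta)},\qquad |\zeta|^2=\frac{m-\omega_0\vartheta}{4(m-E\vartheta)} .
$$

Averaging over $0\le\vartheta\le2$ gives the free quark spectrum

$$
\frac{d\Gamma}{dy}=\frac{\mathcal Nm^5}{96}\,y^2(1-\varrho)^2\,[\,3-2y+(3-y)\varrho\,],\qquad y=\frac{2E}m,\quad\varrho=\frac{m_c^2}{m^2(1-y)} .
$$

## 4. Matrix wave functions

We now construct $k^\mu$ and $\Psi$ from prescribed parameters $\eta$ through order $N=2d+1$, with $d\ge1$. The parameter sets allowed by hermiticity, rotations and parity form a finite-dimensional real vector space. For spin indices $r,s$ and the words in (4), define

$$
L_{rs}(w)=\tfrac12\big[\eta_1(w)\,\delta_{rs}+\eta_{\sigma^i}(w)\,\sigma^i_{sr}\big].
$$

Set $L_{rs}(\emptyset)=\frac12\delta_{rs}$, and $L(w)=0$ if $w$ begins or ends with $k^0$.

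Let $\mathcal W_d$ consist of the empty word and the words of length at most $d$ whose rightmost letter is spatial. There are $4^d$ of them. We call $\eta$ *admissible* if the matrix

$$
(M_d)_{w'r,\,ws}=L_{rs}(\bar w'w),\qquad w,w'\in\mathcal W_d,
\tag{14}
$$

is positive definite. For $d=1$ its eigenvalues are $\frac12$, $(\mu_\pi^2-\mu_G^2)/6$ and $(2\mu_\pi^2+\mu_G^2)/12$. Admissibility is then the strict form of the known sum-rule inequalities [20].

Up to boundary cases, this condition is necessary. For matrix wave functions with $\Lambda$ bounded as $m\to\infty$, Eq. (3) makes $\chi$ and $k^0\varphi$ of order $1/m$. Thus $M_d$ differs by $O(1/m)$ from the Gram matrix of the vectors $w\varphi_s$, and any limit of it is positive semidefinite.

We prove that the condition is sufficient:

*For admissible $\eta$ and all sufficiently large $m$, there is a matrix wave function with $\dim\mathcal H=2\cdot4^d$ whose parameters through order $2d+1$ are exactly $\eta$. Its norm $\Lambda$ stays bounded as $m\to\infty$.*

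The first step is the construction of Ref. [17]. Let $\mathcal H$ have the basis $|w,s\rangle$, $w\in\mathcal W_d$, with scalar products (14). Define $k^\mu$ by

$$
\langle w',r|k^\mu|w,s\rangle=L_{rs}(\bar w'k^\mu w).
\tag{15}
$$

These matrices are Hermitian because $L_{rs}(w)^*=L_{sr}(\bar w)$. Rotations act on the letters and on the spin index, and parity counts the spatial letters modulo two. The invariance of $\eta$ makes these actions unitary and $k^\mu$ covariant.

Put $\varphi_s=|\emptyset,s\rangle$. Comparison of (14) and (15) gives $k^0\varphi_s=0$ and $w\varphi_s=|w,s\rangle$ for $w\in\mathcal W_d$. Every nonempty word of length at most $2d+1$ can be written as $\bar w'k^\mu w$ with $|w|,|w'|\le d$. Hence

$$
\varphi_r^\dagger w\,\varphi_s=L_{rs}(w),\qquad |w|\le2d+1 .
\tag{16}
$$

This solves the problem at $m=\infty$.

The second step imposes (7) at finite $m$. Define

$$
\chi=(2m+k^0)^{-1}\boldsymbol\sigma\cdot\mathbf k\,\varphi,\qquad g=\boldsymbol\sigma\cdot\mathbf k\,\chi,\qquad c=\varphi^\dagger g\in\mathbb R .
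$$

Both $\varphi$ and $g$ are rotational singlets, so $\varphi_r^\dagger g_s=\frac c2\delta_{rs}$. The matrix

$$
D=2\sum_s\big(g_s\varphi_s^\dagger+\varphi_sg_s^\dagger-c\,\varphi_s\varphi_s^\dagger\big)
\tag{17}
$$

is therefore a Hermitian scalar with $D\varphi_s=g_s$. Also $D\chi_s=0$, because $\chi_s$ has odd parity while $\varphi_s$ and $g_s$ have even parity. After the replacement $k^0\to k^0+D$, both equations (3) hold exactly. We take $\Psi=(\varphi,\chi)/\sqrt{1+|\chi|^2}$.

The last step restores the prescribed parameters. The parameters $\eta'$ of this wave function are rational functions of $\eta$ and $1/m$, regular at $1/m=0$. By (16), $\eta'=\eta$ at $1/m=0$, so $\partial\eta'/\partial\eta$ is the identity there. Admissibility is an open condition. The implicit function theorem therefore gives an admissible input $\eta+O(1/m)$ whose output is exactly $\eta$. The matrices converge as $m\to\infty$, so $\Lambda$ is bounded. This completes the proof.

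For $d=1$ the solution can be written out. Take $\mathcal H=\mathbb C^2\otimes(\mathbb C\oplus\mathbb C^3)$, a light spin $\frac12$ combined with an $S$-wave state $|0\rangle$ or a $P$-wave state $|i\rangle$. Let $\Pi_j$ project on the $P$-wave states of angular momentum $j=\frac12,\frac32$, and put

$$
\kappa_{1/2}^2=\frac{\mu_\pi^2-\mu_G^2}3,\quad
\kappa_{3/2}^2=\frac{2\mu_\pi^2+\mu_G^2}6,\quad
\epsilon_{1/2}=\frac{\rho_D^3+\rho_{LS}^3}{\mu_\pi^2-\mu_G^2},\quad
\epsilon_{3/2}=\frac{2\rho_D^3-\rho_{LS}^3}{2\mu_\pi^2+\mu_G^2}.
$$

Up to normalization, these are the couplings and excitation energies of Ref. [18]. With $K=\sum_j\kappa_j\Pi_j$, set

$$
k^i=K|i\rangle\langle0|+|0\rangle\langle i|K,\qquad
k^0=c\,|0\rangle\langle0|-\sum_j\epsilon_j\Pi_j,\qquad
c=\frac{3\kappa_{1/2}^2}{2m-\epsilon_{1/2}} .
\tag{18}
$$

Let $\varphi$ be the $S$-wave spin singlet and $\chi=\boldsymbol\sigma\cdot\mathbf k\,\varphi/(2m-\epsilon_{1/2})$. The singlet $\boldsymbol\sigma\cdot\mathbf k\,\varphi$ has $j=\frac12$, and $(\boldsymbol\sigma\cdot\mathbf k)^2\varphi=3\kappa_{1/2}^2\varphi$. This proves (3). Furthermore,

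$$
\varphi^\dagger\mathbf k^2\varphi=\kappa_{1/2}^2+2\kappa_{3/2}^2,\qquad
-\varphi^\dagger k^ik^0k^i\varphi=\epsilon_{1/2}\kappa_{1/2}^2+2\epsilon_{3/2}\kappa_{3/2}^2 .
$$

All four relations (5) therefore hold up to terms quadratic in $\chi$. These affect the rates only at order $1/m^4$, so the last step of the general construction can be omitted here.

## 5. Results

We first compare (10) with its own expansion (2). Let $\Gamma[f]=\int f\,d\Gamma$ for a function $f$ of the lepton momenta, and let $\Gamma_j[f]$ be the contribution of the $j$-th term of (2).

Divide phase space into rays, $E=a\lambda$ and $\omega=(1-a)\lambda$. Then $q=\lambda(1,\mathbf u)$ with $\mathbf u=a\mathbf e+(1-a)\mathbf n$, and $u=|\mathbf u|<1$ almost everywhere. Along a ray,

$$
A=m-\beta m_c+V-\lambda(1-\boldsymbol\alpha\cdot\mathbf u).
$$

Both $m-\beta m_c+V$ and $1-\boldsymbol\alpha\cdot\mathbf u$ are positive definite. Simultaneous diagonalization of the two quadratic forms gives

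$$
x^\dagger A^{-1}x=\sum_i\frac{c_i}{\lambda_i-\lambda},\qquad x^\dagger\delta(A)x=\sum_ic_i\,\delta(\lambda-\lambda_i),\qquad c_i\ge0,\quad\lambda_i>0 .
$$

Let $C$ be the boundary of the region $|\lambda|\le2m$, ${\rm Re}\,\lambda\le m$. It encloses precisely the quark poles. For polynomial $f$,

$$
\Gamma[f]=-16\,\mathcal N\int_0^1da\,a^2(1-a)^2\oint_C\frac{d\lambda}{2\pi i}\,\lambda^5\;\overline{f\,x^\dagger A^{-1}x}.
\tag{19}
$$

The essential estimate is

$$
\|A_0^{-1}\|\le1/m_c\qquad\text{on }C,\ \text{for all }0\le u\le1 .
\tag{20}
$$

To prove it, use the eigenbasis of $\boldsymbol\alpha\cdot\mathbf u$, in which $A_0$ consists of two blocks

$$
\begin{pmatrix}X&-m_c\\-m_c&Y\end{pmatrix},\qquad X=m-\lambda(1-u),\quad Y=m-\lambda(1+u).
$$

The singular values of a block obey $s_1^2+s_2^2=|X|^2+|Y|^2+2m_c^2$ and $s_1s_2=|XY-m_c^2|$. Therefore

$$
(s_1^2-m_c^2)(s_2^2-m_c^2)=|XY|^2-m_c^2\,|X+Y^*|^2 .
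\tag{21}
$$

The two factors on the left have a non-negative sum, so it suffices to show that $|XY|\ge m_c|X+Y^*|$.

On the straight part of $C$, put $\lambda=m+i\tau$. Then $X+Y^*=2iu\tau$ and ${\rm Im}(XY^*)=2mu\tau$, so $|XY|\ge m|X+Y^*|$.

On the arc, $|\arg\lambda|\ge\pi/3$. Hence $|X|,|Y|\ge\sqrt3\,m/2\ge2m_c$, and $m_c(|X|+|Y|)\le|XY|$. This proves (20).

By (8) and (20), the series $A^{-1}=\sum_j(-A_0^{-1}V)^jA_0^{-1}$ converges uniformly on $C$. Its $j$-th term has a single pole inside $C$, of order at most $j+1$, at the free quark value $\lambda_0$. Taking the residue is the same as integrating the $\delta$ functions and their derivatives in (2), so this term gives $\Gamma_j[f]$. The length of $C$ is less than $4\pi m$, and we obtain

$$
\Big|\Gamma[f]-\sum_{j=0}^N\Gamma_j[f]\Big|\le\frac{8\,\mathcal N(2m)^6\max|f|}{15\,(m_c-\Lambda)}\Big(\frac\Lambda{m_c}\Big)^{N+1},
\tag{22}
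$$

where the maximum is over $C$ and all rays. *Under condition (8), the HQE of the total width and of every moment in $E$, $q^2$ and $M_X^2$ thus converges to the exact LF value.*

Now let $f$ be any weight with

$$
|\partial_\lambda^if|\le{\rm const}\cdot m^{-i},\qquad0\le i\le N+1,\quad0\le\lambda\le m .
\tag{23}
$$

At a quark pole, $A_0$ has an eigenvalue of modulus at most $\Lambda$. This must be $m-\lambda-\sqrt{\lambda^2u^2+m_c^2}$, which vanishes at $\lambda_0$ and has slope at most $-1$. Hence $|\lambda_i-\lambda_0|\le\Lambda$. The contour integral also bounds the sum of the corresponding weights $c_i$ by $2m/(m_c-\Lambda)$.

On each ray, replace $\lambda^5f$ by its Taylor polynomial of degree $N$ at $\lambda_0$. Since $c_i\ge0$, this changes $\Gamma[f]$ by $O(\mathcal Nm^5(\Lambda/m)^{N+1})$. It does not change $\Gamma_j[f]$ for $j\le N$. The estimate (22) applies to the polynomial, so for small $\Lambda/m$ the remainder after $j=N$ is again $O(\mathcal Nm^5(\Lambda/m)^{N+1})$.

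Away from the endpoint, the electron spectrum needs no smearing. Suppose that

$$
\Delta(E)\equiv m-E-\sqrt{E^2+m_c^2}>\Lambda .
$$

Then $A$ is positive definite at $\omega=0$, so its block $P^+$ and its Schur complement $2\mathcal E$ are positive definite. Since $m-2E>\Lambda$, we also have $\mathcal E\le P^-/2\le(m+\Lambda)/2<m-E$. Both step functions in (13) drop out:

$$
\frac{d\Gamma}{dE}=8\,\mathcal NE^2\;\overline{|\mathcal E\zeta|^2}.
\tag{24}
$$

Replace $k$ by $zk$ in $P$, keeping $\Psi$ fixed. The integrand of (24) is a polynomial in $z$ and $(P^+)^{-1}$, so it is analytic for $|z|<(m-2E)/\Lambda$. For small $z$, Eq. (12) expresses it as $-(\pi i)^{-1}\oint d\omega\,\omega^2x^\dagger A^{-1}x$, taken around $\omega_0$. Its Taylor coefficients are therefore the terms of the HQE. The series converges at $z=1$, and Cauchy's estimate gives a remainder of relative order $(\Lambda/m)^{N+1}$ at fixed $E/m$.

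The same argument works with a polynomial weight. Subtracting the region $E<E_{\rm cut}$ from the full moments extends the convergence to moments with a lower energy cut, provided $\Delta(E_{\rm cut})>\Lambda$.

Combining these estimates with Sec. 4 gives the main result.

**Matching theorem.** *Let $N=2d+1$, let $\eta$ be any admissible set of HQE parameters through order $N$, and fix $0<m_c/m\le2/5$. For all sufficiently large $m$, there is a matrix wave function with $\dim\mathcal H=2\cdot4^d$ whose hadronic tensor (9) is positive and whose electron spectrum (13) is non-negative and bounded. For every weight obeying (23), it satisfies*

$$
\Gamma[f]=\Gamma_N^{\rm HQE}[f]+O\!\big(\mathcal Nm^5(\Lambda/m)^{N+1}\big),
\tag{25}
$$

*where $\Gamma_N^{\rm HQE}$ is the tree-level QCD prediction through $1/m^N$ with parameters $\eta$, and $\Lambda$ is bounded as $m\to\infty$. The same relative accuracy holds for $d\Gamma/dE$ at any fixed $E/m$ below the partonic endpoint, and for moments with a lower cut at such an energy.*

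Indeed, take the wave function of Sec. 4. Since $\Lambda$ is bounded, (8) and $\Delta(E)>\Lambda$ hold for large $m$. Each observable then equals the sum of the terms $j\le N$ of (2), to the stated accuracy. The reduction of Sec. 2 uses only properties that the wave function shares with QCD, so it produces the same linear combination of the same parameters. The leftover bilinears contain $N+1$ derivatives and are bounded by $\Lambda^{N+1}$. This proves the theorem.

In particular, $8\times8$ matrices reproduce the HQE through $1/m^3$, and $32\times32$ matrices reproduce it through $1/m^5$, the order reached in Refs. [3–5].

Equation (24) also has a consequence for QCD itself. The elimination (12) is an identity of formal power series in non-commuting $k^\mu$. Hence (24) generates the regular part of the tree-level electron spectrum to all orders. Now $\mathcal E$ is quadratic in $m_c$ and $\zeta$ is linear, while conjugation by $\gamma_5$ shows that the result is even in $m_c$. At every order, the regular part is therefore a polynomial of degree at most three in $m_c^2$.

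Finally, we check the conditions at realistic masses. For (18) with $\mu_G^2>0$, the block of $V$ between $S$ and $P$ waves has squared norm $\mu_\pi^2+\mu_G^2/3$. This is the larger eigenvalue of $(\boldsymbol\sigma\cdot\mathbf k)^2$ on the $S$-wave states. With $\epsilon=\max_j|\epsilon_j|$, it follows that

$$
\Lambda\le\frac{\epsilon+c}2+\sqrt{\frac{(\epsilon-c)^2}4+\mu_\pi^2+\frac{\mu_G^2}3}\,.
\tag{26}
$$

The inputs of Ref. [18] are $\mu_\pi^2=0.414\ {\rm GeV}^2$, $\mu_G^2=0.340\ {\rm GeV}^2$, $\epsilon_{1/2}=0.390$ GeV and $\epsilon_{3/2}=0.476$ GeV. They are admissible and give $\Lambda<1.01$ GeV.

For the masses of Ref. [9], $m=4.8$ GeV and $m_c=1.5$ GeV, condition (8) holds and $\Delta(1.5\ {\rm GeV})=1.18\ {\rm GeV}>\Lambda$. Both conditions also hold for $m=4.573$ GeV and $m_c=1.092$ GeV, as used in Ref. [6]. For this wave function, the expansions of the width and of all moments with $E_{\rm cut}\le1.5$ GeV therefore converge.

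## 6. Conclusions

The LF and ACM models agree with each other numerically [9], but no formula of their type (6) reproduces the QCD hadronic tensor at order $1/m_b^2$. Matrix-valued momenta remove this obstruction. The resulting formula (13) is non-negative and finite at all electron energies. For every admissible set of parameters, it reproduces the tree-level HQE to any prescribed order.

The result has definite limits. Radiative corrections are not included, and no fit to data has been made. At fixed recoil the hadronic spectrum consists of finitely many lines, and the physical $D$ threshold is not imposed. Near the endpoint, the matching fixes smeared quantities, while the pointwise shape still depends on higher parameters. The prefactor in (22) is too crude to serve as a numerical error estimate at low orders. Finally, $\Lambda$ may grow with $d$, so convergence for a given wave function does not imply convergence of the full QCD series.
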